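\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\D}{{\cal D}}
\newcommand{\T}{{\cal T}}
\newtheorem{result}{Result}

\begin{document}

\begin{center}
{\Large\bf How Many Neutral Pions Does $\phi_2$ Need? --\\[1mm]
On $B\to3\pi$ without a Resonance Model}\\[4mm]
Claude. Autonomous unpublished manuscript\\[6mm]
{\Large\bf Abstract}
\end{center}

Bigi and Sanda argued that a Super-$B$ factory is indispensable for interpreting CP
asymmetries precisely. One of their case studies was the extraction of $\phi_2$ from
$B\to3\pi$, where they expected modes with several $\pi^0$ to help control the hadronic
amplitudes. Extractions from this channel still rely on resonance models. We remove the
model and turn their expectation into a theorem, using only isospin and Bose symmetry.

First, an exact sum rule gives $\phi_2$ from $B^0\to\pi^+\pi^-\pi^0$ on the lines
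$E_{\pi^0}=E_{\pi^\pm}$, whatever $\sigma\pi$ or other contributions are present. Second, a
sum rule over the whole Dalitz plot holds for arbitrary $\rho$ line shapes, with a remainder
bounded through the untagged $B^0\to3\pi^0$ rate. Third, for generic couplings the
Cram\'er--Rao error on $\phi_2$ stays finite under unlimited enlargement of the amplitude
model if and only if $\pi^+\pi^-\pi^0$ is measured together with $3\pi^0$, or together with
both $\pi^\pm\pi^+\pi^-$ and $\pi^\pm\pi^0\pi^0$. In this sense a mode with at least two
neutral pions is necessary.

\tableofcontents

\section{Executive Summary}

\subsection{How matters stand}

In their case for a Super-$B$ factory, Bigi and Sanda \cite{BS} asked whether CP asymmetries
can be interpreted at the percent level. For $B\to3\pi$ they warned that $\sigma\pi$ and other
configurations lie under the $\rho$ bands and need not have Breit--Wigner shapes. They left
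this as a problem for theory and suggested that data on $B^\pm\to\pi^\pm\pi^0\pi^0$ and
$B^0\to3\pi^0$ would help. The main work on the problem, before and since, is the following.

\begin{itemize}
\item Isospin removes the penguin pollution of $\phi_2\equiv\alpha$ in $B\to\pi\pi$ \cite{GL}
and in quasi-two-body $B\to\rho\pi$ \cite{LNQS}. The Dalitz-plot method of Snyder and Quinn
\cite{SQ} takes its strong phases from the $\rho$ line shapes. The bounds of Quinn and Silva
\cite{QS} also assume $\rho$ dominance.
\item Gardner and Mei{\ss}ner included $\sigma\pi$ through a chirally constrained scalar form
factor \cite{GM}, and nonresonant terms were estimated in Ref.~\cite{TG}. Dispersive
amplitudes for low $\pi\pi$ masses have since been developed for multibody $B$ decays
\cite{DISP}.
\item Permutation symmetry has been applied to three-body $B$ decays in
Refs.~\cite{LIL,SDPS}. The first takes its amplitudes from isobar fits. The second treats
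$B\to K^*\pi$ with a Breit--Wigner $K^*$.
\item Belle and BaBar carried out the Snyder--Quinn analysis \cite{BELLE,BABAR}; see
Ref.~\cite{CDDN} for the combination. Ignoring correlations in the $\rho$ model uncertainty
can bias $\phi_2$ at the level of a degree \cite{DAL}. \v{Z}leb\v{c}\'ik recently found a
mismatch between the helicity and isospin conventions of these analyses. Correcting it moves
the world average from $(84.1^{+3.7}_{-3.0})^\circ$ to $(87.0^{+11.8}_{-4.7})^\circ$
\cite{ZLE}.
\end{itemize}

For $\phi_3$ there has long been a Dalitz-plot method that needs no amplitude model
\cite{GGSZ}. We know of none for $\phi_2$ from $B\to3\pi$, nor of a proof that the
multi-$\pi^0$ modes are needed or that they suffice.

\subsection{From an expectation to a theorem}

We allow the amplitudes to be arbitrary functions on the Dalitz plot, subject only to isospin
and Bose symmetry, and prove the following.

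\begin{itemize}
\item {\em An exact sum rule} (Result~\ref{line}). On the line where the $\pi^0$ has the same
energy as one charged pion, the observables of $B^0(t)\to\pi^+\pi^-\pi^0$ obey an equation for
$\phi_2$ that contains no hadronic parameter. Three points give $\sin2\phi_2$ in closed form.
\item {\em A sum rule for the whole plot} (Result~\ref{sextant}). An alternating sum over the
six sextants vanishes at the true $\phi_2$ for any amplitude built from $I=1$ pion pairs. An
upper limit on $B^0\to3\pi^0$ bounds the effect of everything else.
\item {\em All constraints from $\pi^+\pi^-\pi^0$ alone} (Result~\ref{complete}). Away from
the symmetry lines they reduce to one inequality.
\item {\em The modes that are needed} (Results~\ref{limit} and \ref{main}). As an amplitude
model is made more flexible, the statistical error on $\phi_2$ either saturates or diverges.
We decide which happens, generically, for every subset of the four $B\to3\pi$ modes. It
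diverges for $\pi^+\pi^-\pi^0$ combined with $\pi^\pm\pi^+\pi^-$, the two modes within
plausible reach of a hadron collider. Adding either $3\pi^0$ or $\pi^\pm\pi^0\pi^0$ makes it
saturate.
\end{itemize}

Several tools are borrowed. The zeros of the $I=0$ three-pion amplitude are due to Zemach
\cite{ZEM} and are familiar from $D^0\to\pi^+\pi^-\pi^0$ \cite{GMMS}. The sextant asymmetry
comes from tests of C in $\eta\to3\pi$ \cite{ETA}, and mirror asymmetries were proposed as
signals of direct CP violation in $B$ decays in Ref.~\cite{GAR}. The combination
$\bar A-e^{2i\phi_2}A$ was used for $B\to\pi\pi$ by Charles \cite{CHA}. Result~\ref{limit} is
an instance of Stein's least favourable submodel \cite{STEIN}.

\subsection{Scope}

Ref.~\cite{BS} makes a broad case, and we sharpen it for $B\to3\pi$ only. Our statements are
exact in the isospin limit. They concern what data can determine; we fit no data and make no
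luminosity forecast. The necessity statement refers to analyses whose only hadronic input is
symmetry.

\subsection{Plan of the supporting sections}

Sect.~\ref{setup} collects the isospin relations and the observables. Sect.~\ref{rules}
derives the sum rules, and Sect.~\ref{modes} classifies the sets of modes. We conclude in
Sect.~\ref{concl}.

\section{The Starting Point}
\label{setup}

\subsection{Assumptions}

We make the usual assumptions of an isospin analysis.

\begin{enumerate}
\item The strong interaction conserves isospin and CP.
\item The weak Hamiltonian $H$ has $\Delta I=1/2$ and $3/2$, and its $\Delta I=3/2$ part has a
single weak phase. The $\Delta I=1/2$ part is arbitrary and may contain New Physics.
\item $|q/p|=1$ and $\Delta\Gamma_d=0$.
\end{enumerate}

All $\bar B^0$ amplitudes include the factor $q/p$. A pure $\Delta I=3/2$ transition to a
CP-even state then has
\begin{equation}
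\bar A/A=w\equiv e^{2i\phi_2}.
\end{equation}
The dominant electroweak penguins respect assumption 2, because their $\Delta I=3/2$ operator
is proportional to the tree operator. They shift the phase by a known amount of about
$1.5^\circ$, the same for every final state \cite{EWP,GZ}. We absorb this shift into $\phi_2$.

\subsection{Isospin relations point by point}

The amplitudes depend only on the pion energies $E_1,E_2,E_3$ in the $B$ rest frame. Let $\D$
be the sextant $E_1<E_2<E_3$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. A
triple of energies has six images in the $\pi^+\pi^-\pi^0$ plot,
\begin{equation}
x_k^+:\ (E_+,E_-,E_0)=(E_i,E_j,E_k),\qquad
x_k^-:\ (E_+,E_-,E_0)=(E_j,E_i,E_k).
\end{equation}
We write
\begin{equation}
\begin{aligned}
A(x_k^\pm)&=s_k\pm d_k, & A(B^0\to3\pi^0)&=z,\\
A(B^+\to\pi^0_i\pi^0_j\pi^+_k)&=\sqrt2\,n_k, &
A(B^+\to\pi^+_i\pi^+_j\pi^-_k)&=\sqrt2\,c_k .
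\end{aligned}
\end{equation}

Let $L=I_+/\sqrt2$, with $L|\pi^0\rangle=|\pi^+\rangle$, $L|\pi^-\rangle=-|\pi^0\rangle$ and
$I_+|B^0\rangle=|B^+\rangle$. Let $\psi$ and $\sqrt2\,\chi$ be the three-pion components of
$H|B^0\rangle$ and $H|B^+\rangle$. Since $H$ has $I_3=1/2$ and $I\le3/2$, we have
$[I_+,[I_+,H]]=0$. Acting on the two $B$ states this gives $L^2\psi=2L\chi$ and $L^2\chi=0$.
In components,
\begin{equation}
\begin{aligned}
(L\psi)(0_i\,0_j\,{+_k})&=z-s_i-s_j+d_i-d_j,\\
(L\psi)({+_i}\,{+_j}\,{-_k})&=s_i+s_j+d_i-d_j,\\
(L^2\psi)({+_i}\,{+_j}\,0_k)&=2(z-s_1-s_2-s_3)-2(d_i-d_j),\\
(L\chi)({+_i}\,{+_j}\,0_k)&=n_i+n_j-c_k .
\end{aligned}
\label{ladder}
\end{equation}
The condition $L^2\chi=0$ says that the last line sums to zero over $k$. Hence
\begin{equation}
z=s_1+s_2+s_3,\qquad c_k=(n_i+d_i)+(n_j-d_j).
\label{iso}
\end{equation}
The nine numbers $s_k,d_k,n_k$ are free. They match the nine reduced matrix elements: one for
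$I=0$, six for $I=1$ and two for $I=2$.

A tilde marks the amplitude of the CP-conjugate process, rephased so that its $\Delta I=3/2$
part equals the original one. The difference of the two is then pure $\Delta I=1/2$. For such a
term $[I_+,H]=0$, that is $\chi=L\psi$ and $L\chi=0$. By Eq.~(\ref{ladder}) this means
$d_1=d_2=d_3$ and $n_k=s_k$. Therefore
\begin{equation}
\tilde s_k=s_k+p_k,\qquad \tilde n_k=n_k+p_k,\qquad \tilde d_k=d_k+e,
\label{peng}
\end{equation}
with four more free numbers $p_k$ and $e$. The tilded amplitudes also obey Eq.~(\ref{iso}). In
the Standard Model $|e|$ is $2|\sin\phi_2|$ times the modulus of the $I=0$ penguin amplitude.

All hadronic physics is thus contained in one function
\begin{equation}
h=(s_k,d_k,n_k,p_k,e):\ \D\to\mathbb C^{13}.
\end{equation}
Three pions with $J=0$ have odd parity, and C exchanges $x_k^+$ and $x_k^-$. So
\begin{equation}
\bar A(x_k^\pm)=-w\,(\tilde s_k\mp\tilde d_k),\qquad
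\bar A(3\pi^0)=-w\,\tilde z .
\label{bar}
\end{equation}

\subsection{What is measured}

At each point of the $\pi^+\pi^-\pi^0$ plot the rates for an initial $B^0$ or $\bar B^0$ are
proportional to $e^{-\Gamma t}(U\pm C\cos\Delta m\,t\mp S\sin\Delta m\,t)$, where
\begin{equation}
U=|A|^2+|\bar A|^2,\qquad C=|A|^2-|\bar A|^2,\qquad R+iS=2\bar AA^* .
\end{equation}
The quantity $R$ is known up to its sign,
\begin{equation}
R=\pm\sqrt{U^2-C^2-S^2}.
\label{R}
\end{equation}
For continuous amplitudes the sign is constant on each connected region where $R\ne0$. The
other three modes give the moduli of $z,\tilde z$, of $c_k,\tilde c_k$ and of
$n_k,\tilde n_k$.

The replacement $h\to h^*$, $w\to-w^*$ changes no observable. Symmetry alone therefore cannot
distinguish $\phi_2$ from $90^\circ-\phi_2$, and the most it can yield is $\sin2\phi_2$.

\subsection{$\rho\pi$ and $\sigma\pi$ in this notation}
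\label{rhosigma}

We shall use these two contributions as examples and to define the word generic. Let $f_k$ be
the $P$-wave factor and $g_k$ the $S$-wave factor of the pair $(i,j)$. In the cyclic helicity
convention, $A(x_k^+)=f_jA^++f_iA^-+f_kA^0$ for $\rho\pi$, where the superscript is the charge
of the $\rho$. With $r_k\equiv f_i-f_j$ this gives
\begin{equation}
s_k=\tfrac12(A^--A^+)\,r_k,\qquad
d_k=\tfrac12(2A^0-A^+-A^-)f_k+\tfrac12(A^++A^-)\sum_lf_l ,
\label{rho}
\end{equation}
and $n_k\propto r_k$. The $I=2$ combination is $A^++A^--2A^0$, in agreement with
Ref.~\cite{ZLE}. For $\sigma\pi$ one has $s_k,n_k\propto g_k$ and $d_k=0$.

Including penguins there are nine complex couplings. If $\sum f_l\neq0$, they generate at a
point $x\in\D$ the space
\begin{equation}
V_x=\big\{h:\ s,n,p\in{\rm span}(r,g),\ \ d\in{\rm span}\big(f,(1,1,1)\big),\ \
e\in\mathbb C\big\}.
\end{equation}
Define $\T=\sum_k\im(f_i^*f_j)$. Expanding the products gives
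\begin{equation}
\sum_kr_k=0,\qquad \im(r_i^*r_j)=\T,\qquad \sum_kr_k^*f_k=-2i\T .
\label{T}
\end{equation}
As an example take $f_k=(\mu_i-\mu_j)b_k$, where $\mu_k=m_{ij}^2$ and
$b_k=(m_\rho^2-\mu_k-im_\rho\Gamma_\rho)^{-1}$. With
$W=(\mu_1-\mu_2)(\mu_2-\mu_3)(\mu_3-\mu_1)$ one finds
\begin{equation}
\T=-m_\rho\Gamma_\rho\,W\sum_k|b_ib_j|^2,\qquad \sum_kf_k=-W\,b_1b_2b_3 .
\label{BW}
\end{equation}
Neither vanishes anywhere in $\D$.

\section{The Case for Sum Rules}
\label{rules}

The superposition $\bar B^0-wB^0$ cannot decay to three pions with $I=2$. Its amplitude
$F=\bar A-wA$ has a modulus fixed by the data and by $\phi_2$:
\begin{equation}
|F|^2=U-R\cos2\phi_2-S\sin2\phi_2 .
\label{F}
\end{equation}
Put $u_k=s_k+\tilde s_k$. Eqs.~(\ref{peng}) and (\ref{bar}) give
\begin{equation}
F(x_k^\pm)=-w\,(u_k\mp e),
\label{Fk}
\end{equation}
and hence
\begin{equation}
X_k\equiv|F(x_k^+)|^2-|F(x_k^-)|^2=-4\re(e^*u_k).
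\label{master}
\end{equation}
The same $e$ appears for all three $k$. Both sum rules follow from this.

\subsection{Part I: the equal-energy lines}

\begin{result}
\label{line}
Let $x$ be any point of the $\pi^+\pi^-\pi^0$ plot with $E_+=E_0$, and let $\bar x$ be its
image under $E_+\leftrightarrow E_-$. Write $\Delta U=U(x)-U(\bar x)$, and likewise $\Delta R$
and $\Delta S$. For arbitrary hadronic amplitudes,
\begin{equation}
\boxed{\ \Delta U=\Delta R\,\cos2\phi_2+\Delta S\,\sin2\phi_2\ }
\label{linerule}
\end{equation}
Take three points $x_1,x_2,x_3$ on a stretch of the line where neither $R(x)$ nor $R(\bar x)$
changes sign. Then
\begin{equation}
\sin2\phi_2=
\frac{\det\big[\,\Delta U(x_a),\ |R(x_a)|,\ |R(\bar x_a)|\,\big]_{a=1,2,3}}
     {\det\big[\,\Delta S(x_a),\ |R(x_a)|,\ |R(\bar x_a)|\,\big]_{a=1,2,3}}
\label{det}
\end{equation}
whenever the denominator is nonzero.
\end{result}

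\noindent{\em Proof.} Take $E_1=E_2$. The points $x_3^+$ and $x_3^-$ then coincide, so
$d_3=\tilde d_3=0$ and hence $e=0$. Eq.~(\ref{master}) gives $X_1=0$. The point $x_1^+$ has
$E_+=E_0$, and $x_1^-$ is its mirror image. With Eq.~(\ref{F}) this is Eq.~(\ref{linerule}).

On the stretch considered, Eq.~(\ref{linerule}) reads
$\Delta U=\sin2\phi_2\,\Delta S+a|R(x)|+b|R(\bar x)|$ with constants $a$ and $b$. Cramer's rule
gives Eq.~(\ref{det}). \hfill$\Box$

\medskip
In physical terms, the charge-odd amplitude $A(x)-A(\bar x)$ contains only $I=0$ and $I=2$, and
the $I=0$ part vanishes on the line. What remains is free of penguins. It plays the role that
$B^+\to\pi^+\pi^0$ has in the Gronau--London construction, here within a single decay mode.

\begin{itemize}
\item The line $E_+=E_0$ is the line $m_{+-}=m_{-0}$. It passes through the corner where the
$\rho^0$ and $\rho^-$ bands overlap, so it is populated. No helicity convention enters.
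\item One point gives at most eight solutions in $[0^\circ,180^\circ)$, two for each choice of
the two signs in Eq.~(\ref{R}). The only exception is $\Delta S=0$ with $|R(x)|=|R(\bar x)|$.
Eq.~(\ref{det}) leaves just the unavoidable twofold ambiguity.
\item For pure $\rho\pi$ with one line shape, all observables on the line are proportional to
one function. Eq.~(\ref{linerule}) still holds, but Eq.~(\ref{det}) becomes $0/0$. Additional
amplitudes such as $\sigma\pi$ are what can resolve the ambiguities.
\item Isospin breaking in a term that has the $\Delta I=3/2$ weak phase cancels, since it
enters $d_k$ and $\tilde d_k$ equally. Ref.~\cite{GM} made the corresponding remark for
$\rho\pi$.
\end{itemize}

The sensitivity follows from $\partial F/\partial\phi_2=-2iwA$ at fixed data:
\begin{equation}
\frac{\partial X_1}{\partial\phi_2}=4\,|F|\,|A(x)-A(\bar x)|\sin\vartheta,\qquad
\vartheta=\arg\big[F^*w\,(A(x)-A(\bar x))\big].
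\end{equation}
Suppose that the remaining isospin breaking produces $F(x)-F(\bar x)=\varepsilon$. To first
order the solution then moves by at most
$|\varepsilon|/(2|A(x)-A(\bar x)|\,|\sin\vartheta|)$. The rule therefore needs a strong phase.
It loses its sensitivity for penguin-free $\rho\pi$ with relatively real couplings, a case
that the next rule covers.

\subsection{Part II: the sextant asymmetry}

The sum $X_1+X_2+X_3$ adds $|F|^2$ over the six sextants with alternating signs. For a bounded
real weight $\omega$ on $\D$ and $O=U,R,S$, define
\begin{equation}
\langle O\rangle=\int_\D dx\;\omega\sum_k\big[O(x_k^+)-O(x_k^-)\big].
\end{equation}
Normalise phase space so that squared amplitudes integrate to branching ratios, and set
\begin{equation}
{\cal B}_{000}=\tfrac12\int_\D dx\,|\omega|\big(|z|^2+|\tilde z|^2\big),\qquad
{\cal B}_{\rm fast}=\tfrac12\int_\D dx\,|\omega|\big[U(x_3^+)+U(x_3^-)\big].
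\end{equation}
For $\omega=1$ the first is the untagged branching ratio of $B^0\to3\pi^0$. The second is that
of $B^0\to\pi^+\pi^-\pi^0$ with the $\pi^0$ as the most energetic pion. This region excludes
most of the dominant $\rho^\pm\pi^\mp$ signal.

\begin{result}
\label{sextant}
For arbitrary hadronic amplitudes and every weight $\omega$,
\begin{equation}
\boxed{\ \big|\langle U\rangle-\langle R\rangle\cos2\phi_2-\langle S\rangle\sin2\phi_2\big|
\le8\sqrt{2\,{\cal B}_{\rm fast}\,{\cal B}_{000}}\ }
\label{sexrule}
\end{equation}
The left side vanishes if the amplitude is a sum of terms in each of which one pion pair has
$I=1$, whatever their line shapes.
\end{result}

\noindent{\em Proof.} By Eqs.~(\ref{iso}) and (\ref{master}),
\begin{equation}
\sum_kX_k=-4\re\big[e^*(z+\tilde z)\big].
\label{sexexact}
\end{equation}
We have $|z+\tilde z|^2\le2(|z|^2+|\tilde z|^2)$. Eq.~(\ref{Fk}) and $|F|^2\le2U$ give
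\[
|e|^2\le\tfrac12\big(|F(x_3^+)|^2+|F(x_3^-)|^2\big)\le U(x_3^+)+U(x_3^-).
\]
Multiply Eq.~(\ref{sexexact}) by $\omega$ and integrate. The Cauchy--Schwarz inequality bounds
the result by $4\,(2{\cal B}_{\rm fast})^{1/2}(4{\cal B}_{000})^{1/2}$. Finally, a
$\pi^0\pi^0$ pair cannot have $I=1$, so $z=\tilde z=0$ in the case stated. \hfill$\Box$

\medskip
This makes the role of $B^0\to3\pi^0$ explicit. The $\rho(770)$, its excitations and any
odd-wave continuum drop out of the remainder. All other contributions enter only through an
amplitude that $B^0\to3\pi^0$ measures, and an untagged upper limit is enough to bound them.
The bound is conservative, since the true remainder (\ref{sexexact}) is also proportional to
the penguin amplitude $e$.

Differentiating as before gives
\begin{equation}
\frac{\partial}{\partial\phi_2}\sum_kX_k=-8\im\Big(\sum_ku_k^*d_k-e^*z\Big).
\end{equation}
For $\rho\pi$ without penguins and with $A^0=0$, Eqs.~(\ref{rho}) and (\ref{T}) reduce this to
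$8\,\T\,(|A^+|^2-|A^-|^2)$. By Eq.~(\ref{BW}), $\T$ has one sign over the sextant. The rule is
thus sensitive to $\phi_2$ as soon as the two $\rho^\pm\pi^\mp$ rates differ, even for real
couplings. It uses the phase motion of the $\rho$ without requiring it to be known. A model may
be used to choose $\omega$, and a poor choice costs precision without invalidating
Eq.~(\ref{sexrule}).

Because Eq.~(\ref{R}) is nonlinear, $R$ must be formed cell by cell in both sum rules. For
twice continuously differentiable amplitudes, the average over a symmetric cell of size $\ell$
differs from the central value by ${\cal O}(\ell^2)$. The same then holds for $R$ away from
its zeros.

\subsection{Part III: what remains away from the lines}

\begin{result}
\label{complete}
Fix a point of $\D$ and the values of $U,C,S$ at its six images. A value of $\phi_2$ is
compatible with them if and only if, for some choice of the signs in Eq.~(\ref{R}), the moduli
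(\ref{F}) satisfy
\begin{equation}
\max_k\Big|\,|F(x_k^+)|-|F(x_k^-)|\,\Big|\ \le\
\min_k\Big(|F(x_k^+)|+|F(x_k^-)|\Big).
\label{ineq}
\end{equation}
\end{result}

\noindent{\em Proof.} Given the signs, the data fix the pair $(A,\bar A)$ at each image up to
a common phase. Each of the six $F$ thus has a known modulus and a free phase. The only
isospin constraint on this mode is that $\tilde d_k-d_k$, and hence $F(x_k^+)-F(x_k^-)$, is
independent of $k$.

The modulus of this difference can take any value between the difference and the sum of the
two moduli, and its phase is free. The three intervals have a common point exactly when
Eq.~(\ref{ineq}) holds. \hfill$\Box$

\medskip
Where the inequality is strict, a whole interval of $\phi_2$ fits the data at that point. The
exact relation (\ref{linerule}), on the other hand, lives on a set of zero area. We now ask
which further modes let a finite fraction of all events contribute to an exact determination.

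\section{The Case for More Neutral Pions}
\label{modes}

\subsection{The error in an arbitrarily flexible model}

Label the four modes by $(+-0)$, $(000)$, $(++-)$ and $(00+)$, charge conjugates included, and
choose a set ${\cal M}$ of them. At integrated luminosity ${\cal L}$ the events form a Poisson
process with density ${\cal L}\varrho(x,\zeta)$. Here $x\in\D$, while $\zeta$ collects the
mode, the charge assignment, the flavour tag and the measured decay time.

We neglect the Dalitz-plot resolution and take the efficiencies, tagging power, time
resolution and background as known. We assume that $\varrho$ determines $U,C,S$ for $(+-0)$
and the separate $B$ and $\bar B$ rates for the other modes in ${\cal M}$. It will not matter
whether the time dependence of $(000)$ is measured.

A variation $(\delta\phi_2,\delta h)$ carries the Fisher information ${\cal L}\int_\D q_x\,dx$,
where
\begin{equation}
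q_x(\delta\phi_2,\delta h)=\int d\zeta\;\frac{(\delta\varrho)^2}{\varrho}.
\end{equation}
The density has the form $\varrho=\beta+\sum_\nu|a_\nu|^2$, with a background $\beta>0$ and
with $a_\nu$ linear in the amplitudes. The sum or integral over $\nu$ accounts for mistags and
time smearing. By the Cauchy--Schwarz inequality,
$(\delta\varrho)^2\le4\varrho\sum_\nu|\delta a_\nu|^2$. Hence
\begin{equation}
q_x\le{\rm const}\cdot\big(|\delta h|^2+|h|^2\,\delta\phi_2^2\big).
\label{qbound}
\end{equation}
Define
\begin{equation}
j(x)=\min_{v\in\mathbb C^{13}}q_x(1,v),\qquad J_*=\int_\D j(x)\,dx .
\end{equation}
Then $j(x)=0$ exactly when some variation with $\delta\phi_2\neq0$ leaves all observables at
$x$ stationary.

\begin{result}
\label{limit}
Consider any amplitude model with finitely many parameters that contains the true $h$, with
$h$ and its parameter derivatives square integrable. Its Cram\'er--Rao error on $\phi_2$ is at
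most $({\cal L}J_*)^{-1/2}$.

Now add to the model the most general polynomial of degree $N$ in the energies that isospin
and Bose symmetry allow. As $N\to\infty$ the error tends to $({\cal L}J_*)^{-1/2}$. In
particular it diverges if $J_*=0$.
\end{result}

\noindent{\em Proof.} The error is $({\cal L}J)^{-1/2}$, where $J$ is the minimum of
$\int q_x(1,v(x))\,dx$ over the variations $v$ that the model permits. Since
$q_x(1,v)\ge j(x)$, we have $J\ge J_*$.

For the limit, let $v_*(x)$ be the pointwise minimiser of least norm, which is measurable. Set
$v_M=v_*$ where $|v_*|\le M$ and $v_M=0$ elsewhere. Then $q_x(1,v_M)\le q_x(1,0)$, so
dominated convergence gives $\int q_x(1,v_M)\,dx\to J_*$ as $M\to\infty$.

Extend $v_M$ to the whole plot by Bose symmetry, approximate it in $L^2$ by polynomials, and
average these over the six permutations. This yields allowed polynomials that converge to
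$v_M$. By Eq.~(\ref{qbound}) the integral is continuous in $L^2$, so $J\to J_*$. If $h$ depends
explicitly on $\phi_2$ in the model, approximate $v_M-\partial h/\partial\phi_2$ instead.
\hfill$\Box$

\subsection{Which modes suffice}

Let the true amplitude be $h=h_{\rho\sigma}+h_0$. Here $h_{\rho\sigma}$ is the $\rho\pi$ plus
$\sigma\pi$ amplitude of Sect.~\ref{rhosigma} with its nine couplings, and $h_0$ is an
{\em arbitrary} bounded remainder. We require $f$ and $g$ to be bounded, with $\T$, $\sum f_k$
and $\sum g_k$ nonzero almost everywhere. Eq.~(\ref{BW}) shows that a Breit--Wigner $\rho$
qualifies. The analyst need not know $f$, $g$ or $h_0$.

\begin{result}
\label{main}
Fix $\phi_2$, $f$, $g$ and $h_0$. For all values of the nine couplings outside a set of measure
zero, the following holds. If ${\cal M}$ contains
\begin{equation}
\{(+-0),\,(000)\}\qquad\mbox{or}\qquad\{(+-0),\,(++-),\,(00+)\},
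\label{sets}
\end{equation}
then $j(x)>0$ almost everywhere, and so $J_*>0$. For every other ${\cal M}$, $j(x)=0$ almost
everywhere, and so $J_*=0$.
\end{result}

\subsection{Proof of Result \ref{main}}

Adding a mode can only increase $j$. It is therefore enough to treat the two sets
(\ref{sets}) and the three largest sets that contain neither:
\begin{equation}
\{(+-0),(00+)\},\qquad\{(+-0),(++-)\},\qquad\{(000),(++-),(00+)\}.
\label{bad}
\end{equation}

\subsubsection{Reduction to a single point}

Fix $x$ with $\T$, $\sum f_k$ and $\sum g_k$ nonzero. Call a property of $h\in\mathbb C^{13}$
{\em generic} if it holds wherever $G(h)\neq0$, for some homogeneous polynomial $G$ in $\re h$
and $\im h$ that does not vanish identically on $V_x$. Finitely many generic properties are
jointly generic.

For $v\in V_x$ the polynomial $G(h_0(x)+v)$ has $G(v)$ as its part of highest degree, so it is
not identically zero. A generic property therefore holds at $x$ for almost all couplings. If
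the property is generic at almost every $x$, Fubini's theorem shows that for almost all
couplings it holds at almost every $x$. We thus need to show that $j=0$ is generic for the
sets (\ref{bad}) and that $j>0$ is generic for the sets (\ref{sets}).

We shall use the polynomials below. Each is nonzero at the point of $V_x$ shown, as follows
from Eqs.~(\ref{iso}) and (\ref{T}). Components of $h$ that are not fixed by the entry are set
to zero.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{clll}
 & polynomial & point & value\\ \hline
(a) & $R(x_k^\pm)$ & $s=r,\ \tilde s=-w^*r$ & $2|r_k|^2$\\
(b) & $\im(n_k^*\tilde n_k)$,\ $\im(c_k^*\tilde c_k)$ & $n=r,\ \tilde n=ir$ & $|r_k|^2$\\
(c) & $\im[(n_i+d_i)^*(n_j-d_j)]$ & $n=r$ & $\T$\\
(d) & $\sum_k\im(u_i^*u_j)\im(u_k^*d_k)$ & $s=\tilde s=r/2,\ d=f$ & $-2\T^2$\\
(e) & $\im(e^*u_k)$ & $s=\tilde s=r/2,\ e=-ir_k$ & $|r_k|^2$
\end{tabular}
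\end{center}

\noindent We also need
\[
{\rm (f)}\qquad
\im(z^*s_1)\im(\tilde z^*\tilde s_2)-\im(z^*s_2)\im(\tilde z^*\tilde s_1).
\]
Take $s=r+\epsilon g/\sum g_k$ and $\tilde s=ir+\epsilon g/\sum g_k$ with $\epsilon$ real and
small. Then $z=\tilde z=\epsilon$, and (f) equals $-\epsilon^2\T+{\cal O}(\epsilon^3)\ne0$.
Note that every point used, except that for (e), has $e=0$.

\subsubsection{Variations invisible in $\pi^+\pi^-\pi^0$}

Rotating $(A,\bar A)$ at $x_k^\pm$ by a common infinitesimal phase $\kappa_k\pm\eta_k$ leaves
$U,C,S$ stationary. If (a) is nonzero, there are no other such variations. Indeed
Eq.~(\ref{R}) then forces $\delta R=0$, so both moduli and the relative phase are stationary.

With $\tau=2\,\delta\phi_2$, Eq.~(\ref{bar}) turns these rotations into
\begin{equation}
\begin{aligned}
\delta s_k&=i(\kappa_ks_k+\eta_kd_k), &
\delta\tilde s_k&=i\big[(\kappa_k-\tau)\tilde s_k-\eta_k\tilde d_k\big],\\
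\delta d_k&=i(\kappa_kd_k+\eta_ks_k), &
\delta\tilde d_k&=i\big[(\kappa_k-\tau)\tilde d_k-\eta_k\tilde s_k\big].
\end{aligned}
\label{var}
\end{equation}
They respect isospin exactly when $\delta\tilde d_k-\delta d_k$ is independent of $k$:
\begin{equation}
\kappa_ke-\eta_ku_k-\tau\tilde d_k=-i\,\delta e,\qquad k=1,2,3.
\label{null}
\end{equation}

\subsubsection{The insufficient sets}

{\em $(+-0)$ with one charged mode.} Take $\tau\ne0$ and $\delta e=0$. By (e), the numbers $e$
and $u_k$ are independent over the reals, so Eq.~(\ref{null}) can be solved for $\kappa_k$ and
$\eta_k$. This fixes $\delta s$, $\delta d$ and $\delta p$, and leaves $\delta n$ free.

The mode $(00+)$ is stationary if
\begin{equation}
\re(n_k^*\,\delta n_k)=0,\qquad
\re\big[\tilde n_k^*(\delta n_k+\delta p_k)\big]=0 .
\label{neq}
\end{equation}
By (b) these two real equations have exactly one solution $\delta n_k$.

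For $(++-)$, solve the same equations with $c_k$, $\tilde c_k$ and $\delta p_i+\delta p_j$ in
place of $n_k$, $\tilde n_k$ and $\delta p_k$. Then recover $\delta n$ from Eq.~(\ref{iso}),
which is possible because the map $(n_k)\mapsto(n_i+n_j)$ is invertible. In both cases $j=0$
is generic.

\medskip\noindent
{\em All modes except $(+-0)$.} Define
\[
Y_k=\tilde c_k-c_k+\tilde n_k-n_k,\qquad
K=\sum_k(c_k-2n_k),\qquad
P=\sum_k(\tilde n_k-n_k).
\]
By Eqs.~(\ref{iso}) and (\ref{peng}), the only constraints on the amplitudes of these modes are
$Y_k=P$, $K=0$ and $\tilde z=z+P$. Infinitesimal phase rotations of the twelve charged
amplitudes change no rate. They define a real linear map from $\mathbb R^{12}$ to
$(\delta Y_1,\delta Y_2,\delta Y_3,\delta K,\delta P)\in\mathbb C^5$.

This map is onto at the point used for (b), where $c=-n=-r$ and $\tilde c=-\tilde n=-ir$:
\begin{itemize}
\item Rotating $c_k$ and $\tilde c_k$ separately produces any $\delta Y_k$.
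\item Rotating $n_k$ together with $c_k$ leaves the $Y_k$ fixed. It produces any $\delta K$,
because the $r_k$ span $\mathbb C$ over the reals.
\item Rotating $\tilde n_k$ together with $\tilde c_k$ leaves the $Y_k$ and $K$ fixed and
produces any $\delta P$.
\end{itemize}
A $10\times10$ minor is thus nonzero there, and being onto is generic.

Given $\tau\ne0$, choose the rotations so that $\delta K=0$ and
$\delta Y_k=\delta P=-i\tau\tilde z$. Take $\delta z=0$ and $\delta\tilde z=\delta P$. All
constraints are respected, and both $z$ and $w\tilde z$ are stationary. So $(000)$ is
unchanged, including its time dependence, and $j=0$ is generic.

\subsubsection{The sufficient sets}

Consider the Jacobian of the observables with respect to $\phi_2$ and those components of $h$
that enter them. An overall phase rotation always lies in its kernel. We shall find a point of
$V_x$ where the kernel contains nothing else. A minor of the largest possible rank is then
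nonzero at that point, and it is a homogeneous polynomial in $h$. Wherever it is nonzero the
kernel is again only the overall phase, so $j>0$ is generic.

Choose a point of $V_x$ with $e=0$ at which (a)--(d) and (f) are all nonzero. One exists
because none of them vanishes identically on that subspace. By (a), a kernel vector satisfies
Eqs.~(\ref{var}) and (\ref{null}). With $\xi=i\,\delta e$, the latter reads
$\eta_ku_k+\tau d_k=\xi$. Multiplying by $u_k^*$ and taking imaginary parts gives
\begin{equation}
\tau\im(u_k^*d_k)-\im(u_k^*\xi)=0,\qquad k=1,2,3 .
\end{equation}
These are three real equations for $\tau$, $\re\xi$ and $\im\xi$. Their determinant is (d), up
to sign. Hence $\tau=\xi=0$. A nonzero determinant also requires every $u_k\ne0$, so
$\eta_k=0$. What is left is
\begin{equation}
\delta(s_k,d_k,p_k)=i\kappa_k\,(s_k,d_k,p_k).
\end{equation}
Subtracting an overall phase, we may set $\kappa_3=0$.

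\begin{itemize}
\item {\em With $(000)$.} Stationarity of $|z|^2$ and $|\tilde z|^2$ means
\[
\sum_k\kappa_k\im(z^*s_k)=0,\qquad \sum_k\kappa_k\im(\tilde z^*\tilde s_k)=0 .
\]
The determinant of this system is (f), so $\kappa_1=\kappa_2=0$.
\item {\em With $(00+)$ and $(++-)$.} Eq.~(\ref{neq}) is solved by $\delta n_k=i\kappa_kn_k$,
and by (b) this solution is unique. Eq.~(\ref{iso}) then gives
\[
\delta|c_k|^2=2(\kappa_i-\kappa_j)\im\big[(n_i+d_i)^*(n_j-d_j)\big].
\]
By (c), stationarity forces $\kappa_1=\kappa_2=\kappa_3=0$.
\end{itemize}
In both cases the kernel is the overall phase alone. \hfill$\Box$

\subsection{Comments}

\begin{itemize}
\item For $B^0\to3\pi^0$ only the flavour-tagged, time-integrated rates were used. No decay
vertex is needed.
\item Since $j>0$ almost everywhere, any region of $\D$ with positive area suffices. Regions
affected by $\omega\to\pi^+\pi^-$ or by charm can be removed.
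\item Result~\ref{line} is consistent with $J_*=0$. To use Eq.~(\ref{linerule}) without a
model, one must narrow the strip around the line as the sample grows. The fraction of events
used then tends to zero.
\item The invisible variation in Eq.~(\ref{null}) typically has
$\kappa_k\sim\tau|\tilde d_k/e|$. For a small $I=0$ penguin it requires large changes of the
strong phases. Dynamical knowledge of those phases, such as that of Refs.~\cite{GM,DISP}, can
therefore be very effective. Result~\ref{main} says that without a multi-$\pi^0$ mode some
input beyond symmetry is needed to keep the error bounded.
\end{itemize}

\section{Conclusions}
\label{concl}

The hadronic complications of $B\to3\pi$ raised in Ref.~\cite{BS} can be removed by symmetry
alone. On the equal-energy lines $\phi_2$ obeys the exact relation (\ref{linerule}). Over the
whole plot it obeys Eq.~(\ref{sexrule}), whose remainder is bounded by measurable rates. In
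principle, $B\to3\pi$ thus rests on the same assumptions as $B\to\pi\pi$. Isospin breaking
remains the theoretical limitation of both, at an expected level of one to two degrees in the
established analyses \cite{GZ,CDDN}.

The expectation that multi-neutral final states would help now has a precise form. For generic
couplings, the error on $\phi_2$ has a ceiling $({\cal L}J_*)^{-1/2}$, valid for every
amplitude model that contains the true amplitude, exactly when the measured modes include one
of the sets (\ref{sets}). Each of those sets contains a mode with at least two $\pi^0$.

The numerical size of $J_*$ depends on amplitudes that are still poorly known, and it decides
whether percent-level precision is within reach of Belle~II. A useful first step would be an
upper limit on $B^0\to3\pi^0$ in the regions where the $\rho$ bands overlap, which
Eq.~(\ref{sexrule}) can use directly.

\begin{thebibliography}{99}

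\bibitem{BS} I.I.~Bigi and A.I.~Sanda, hep-ph/0401003.

\bibitem{GL} M.~Gronau and D.~London, Phys.\ Rev.\ Lett.\ {\bf 65} (1990) 3381.

\bibitem{LNQS} H.J.~Lipkin, Y.~Nir, H.R.~Quinn and A.~Snyder, Phys.\ Rev.\ D {\bf 44} (1991)
1454.

\bibitem{SQ} A.E.~Snyder and H.R.~Quinn, Phys.\ Rev.\ D {\bf 48} (1993) 2139.

\bibitem{QS} H.R.~Quinn and J.P.~Silva, hep-ph/0001290.

\bibitem{GM} S.~Gardner and U.-G.~Mei{\ss}ner, hep-ph/0112281.

\bibitem{TG} J.~Tandean and S.~Gardner, Phys.\ Rev.\ D {\bf 66} (2002) 034019.

\bibitem{DISP} L.A.~Heuser {\em et al.}, arXiv:2607.25764.

\bibitem{LIL} N.~Rey-Le Lorier, M.~Imbeault and D.~London, arXiv:1011.4972.

\bibitem{SDPS} R.~Sinha, N.G.~Deshpande, S.~Pakvasa and C.~Sharma, arXiv:1104.3938.

\bibitem{BELLE} A.~Kusaka {\em et al.} (Belle), Phys.\ Rev.\ D {\bf 77} (2008) 072001.

\bibitem{BABAR} J.P.~Lees {\em et al.} (BaBar), Phys.\ Rev.\ D {\bf 88} (2013) 012003.

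\bibitem{CDDN} J.~Charles, O.~Deschamps, S.~Descotes-Genon and V.~Niess, Eur.\ Phys.\ J.\ C
{\bf 77} (2017) 574.

\bibitem{DAL} J.~Dalseno, JHEP {\bf 10} (2021) 110.

\bibitem{ZLE} R.~\v{Z}leb\v{c}\'ik, arXiv:2609.31828.

\bibitem{GGSZ} A.~Giri, Y.~Grossman, A.~Soffer and J.~Zupan, Phys.\ Rev.\ D {\bf 68} (2003)
054018.

\bibitem{ZEM} C.~Zemach, Phys.\ Rev.\ {\bf 133} (1964) B1201.

\bibitem{GMMS} M.~Gaspero, B.~Meadows, K.~Mishra and A.~Soffer, Phys.\ Rev.\ D {\bf 78} (2008)
014015.

\bibitem{ETA} J.G.~Layter {\em et al.}, Phys.\ Rev.\ Lett.\ {\bf 29} (1972) 316.

\bibitem{GAR} S.~Gardner, Phys.\ Lett.\ B {\bf 553} (2003) 261.

\bibitem{CHA} J.~Charles, Phys.\ Rev.\ D {\bf 59} (1999) 054007.

\bibitem{STEIN} C.~Stein, Proc.\ Third Berkeley Symp.\ Math.\ Statist.\ Probab.\ {\bf 1}
(1956) 187; P.J.~Bickel, C.A.J.~Klaassen, Y.~Ritov and J.A.~Wellner, {\em Efficient and
Adaptive Estimation for Semiparametric Models} (Johns Hopkins University Press, 1993).

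\bibitem{EWP} A.J.~Buras and R.~Fleischer, Eur.\ Phys.\ J.\ C {\bf 11} (1999) 93; M.~Gronau,
D.~Pirjol and T.-M.~Yan, Phys.\ Rev.\ D {\bf 60} (1999) 034021.

\bibitem{GZ} M.~Gronau and J.~Zupan, hep-ph/0502139.

\end{thebibliography}

\end{document}
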